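\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\OS}{\Omega^{\mathrm{spin}}}
\newcommand{\rOS}{\widetilde{\Omega}^{\mathrm{spin}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\conn}{\thinspace\sharp\thinspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
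\makeatletter\let\c@equation\c@theorem\makeatother
\title{Closed $3$-manifolds in codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\sloppy

\begin{abstract}
We classify up to isotopy the smooth embeddings in the $6$-sphere of an
arbitrary closed $3$-manifold, which may be non-orientable and may have any
number of components. The invariants are a matrix of cohomology classes and an
element of an explicitly presented abelian group, and we determine all their
values. In particular, the isotopy classes for a connected non-orientable
$3$-manifold $M$ correspond to the elements of $H^2(M;\Z_2)$, and each of them
absorbs every Haefliger knot. We also prove that a homology cobordism induces a
bijection between the sets of isotopy classes of embeddings of its two ends.
\end{abstract}
\maketitle

\section{Introduction}
Haefliger \cite{hae1,hae2} discovered that the $3$-sphere can be smoothly
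knotted in $S^6$ and that these knots form an infinite cyclic group. He also
classified links of $3$-spheres in $S^6$ \cite{hae3,hae4}. This leads to the
problem of describing, for every closed $3$-manifold $M$, the set $\Emb(M,S^6)$
of isotopy classes of smooth embeddings of $M$ in $S^6$.

For an integral homology sphere, Hausmann \cite{hausmann} announced a bijection
of this set with $\Z$. Takase \cite{takase} realised such a bijection by the
formula $-(\sigma-e^2)/8$, in terms of the signature and the normal Euler class
of a Seifert surface, and proved that homology bordant embeddings of a homology
sphere are isotopic. Skopenkov \cite{skopenkov} then solved the problem for all
connected orientable $M$, and Avvakumov \cite{avvakumov} for orientable $M$ with
two components. As far as we know, it has remained open for non-orientable
manifolds, even connected ones, and for general manifolds with three or more
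components. For connected manifolds in the piecewise linear category, see
\cite{vrabec}.

In this paper, we solve the problem for every closed $3$-manifold
$M=M_1\sqcup\dots\sqcup M_r$. Let $\cO$ and $\cN$ be the sets of indices of the
orientable and of the non-orientable components, and orient $M_i$ for
$i\in\cO$. Put
\[
(R_i,\Gamma_i)=\begin{cases}(\Z,\Z)&\text{if }i\in\cO,\\
(\Z_2,\Z_4)&\text{if }i\in\cN,\end{cases}
\qquad H=R_1\oplus\dots\oplus R_r .
\]
An element of $H^k(M;H)$ is a matrix whose $(i,j)$ entry lies in
$H^k(M_i;R_j)$. In \S\ref{sect:linking} we assign to an embedding $F$ its
\textit{linking matrix} $\ell(F)\in H^2(M;H)$. Next, let $A(M)$ be the group of
all families
\[
h_i\in\Z\ \ (i\in\cO),\qquad
\lambda_{ij}\in R_i\otimes\Gamma_j\ \ (i\ne j),\qquad
\mu_{ijk}\in R_i\otimes R_j\otimes R_k\ \ (i<j<k)
\]
such that $\lambda_{ij}\equiv\lambda_{ji}\pmod 2$. For $\ell\in H^2(M;H)$, let
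$\delta_\ell\co H^1(M;H)\to A(M)$ be the homomorphism which sends $\alpha$ to
the family
\begin{equation}\label{eqn:delta}
\begin{aligned}
h_i&=\alpha_{ii}\cdot\ell_{ii},\\
\lambda_{ij}&=\begin{cases}
2(\alpha_{ij}\cdot\ell_{ij}+\alpha_{ji}\cdot\ell_{jj}
+\alpha_{jj}\cdot\ell_{ji}+\alpha_{ij}\cdot\alpha_{ij}^2)&\text{if }i\in\cO,\\
0&\text{if }i\in\cN,\end{cases}\\
\mu_{ijk}&=\textstyle\sum\alpha_{ab}\cdot\ell_{ac}.
\end{aligned}
\end{equation}
Here the sum runs over the six permutations $(a,b,c)$ of $(i,j,k)$. The dot
means the cup product on a component $M_a$ evaluated on
$[M_a]\in H_3(M_a;R_a)$, and $2(\;)$ is the injection $R_j\to\Gamma_j$ sending
$1$ to $2$.

Our main result is Theorem~\ref{thm:main}. It states that $\ell$ is the linking
matrix of an embedding if and only if
$w_1(M_i)\cdot\ell_{ij}=w_1(M_j)\cdot\ell_{ji}$ for all $i,j\in\cN$, and that
for each such $\ell$ the characteristic numbers of a certain closed
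$6$-manifold give a bijection
\[
\{F\in\Emb(M,S^6)\mid\ell(F)=\ell\}\stackrel{\approx}{\to}A(M)/\im\delta_\ell .
\]
For orientable $M$ and $r\le2$ this gives the groups found by Takase, Skopenkov
and Avvakumov (Remark~\ref{rem:compare}). For connected non-orientable $M$ we
obtain
\[
\ell\co\Emb(M,S^6)\stackrel{\approx}{\to}H^2(M;\Z_2),
\]
and connected sum with a Haefliger knot never changes the isotopy class
(Corollary~\ref{cor:nonori}).

In \S\ref{sect:bordism} we show that an embedding of one end of a homology
cobordism always extends over the cobordism and determines the embedding of the
other end up to isotopy (Theorem~\ref{thm:bordism}). We use this to extend
Takase's theorem on homology bordism to links of rational homology spheres
(Corollary~\ref{cor:bordism}), and we show that the same statement fails for
$S^1\times S^2$.

The idea of comparing two exteriors by spin bordism over an Eilenberg--MacLane
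space is taken from \cite{skopenkov}, where it rests on Kreck's modified
surgery \cite{kreck} and is related to Wall's work \cite{wall}. Exteriors were
constructed by surgery on null-bordisms by Fang \cite{fang}, for $4$-manifolds
in $\R^7$, and by Olbermann \cite{olbermann}, for involutions on $S^6$. We
choose the surgeries in the ambient manifold and afterwards move them off the
submanifold (Lemma~\ref{lem:surgery}), so that no surgery obstruction has to be
analysed. The earlier classifications of embeddings are not used in the proofs.

All manifolds and embeddings are smooth, and corners are rounded without
comment. The sphere $S^6$ is oriented, and a spin structure includes an
orientation. We write $e_i$ for the generator of $R_i\subset H$, and put
$K_i=K(R_i,2)$ and $K=K_1\times\dots\times K_r$. A class $x\in H^2(X;H)$, or a
map $X\to K$, has components $x_i\in H^2(X;R_i)$. We denote by
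$P\co H^2(X;R_i)\to H^4(X;\Gamma_i)$ the cup square if $i\in\cO$ and the
Pontrjagin square if $i\in\cN$. Thus $P(y)\equiv y^2\pmod2$ and
$P(y+z)=P(y)+P(z)+2(yz)$. A class on the base of a bundle and its pull-back are
denoted by the same letter.

\section{The linking matrix}\label{sect:linking}
In this section we classify the structures which an embedding induces on its
normal bundle.

\subsection{Thickenings}
We say that a compact manifold $V$ is \textit{of the type of $M$} if it has
components $V_1,\dots,V_r$ which are oriented for $i\in\cO$ and non-orientable
for $i\in\cN$. By a \textit{cobordism} from $M$ to $M'$ we mean a $4$-manifold
$W$ with $\partial W_i=M_i\sqcup(-M'_i)$, where $W$ and $M'$ are of the type of
$M$.

\begin{definition}
Let $V$ be of the type of $M$. A \textit{thickening} of $V$ is a Euclidean
$3$-plane bundle $E$ over $V$ with a spin structure on $E\oplus TV$, that is,
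on the disc bundle $D(E)$. A fibre $m_i$ of the sphere bundle $S(E)$ over a
point of $V_i$ is called a \textit{meridian}. For $i\in\cO$ we orient it as
$\partial D^3$, where $D(E)$ is locally the oriented product $D^3\times V_i$. A
\textit{normal datum} is a thickening with a class $x\in H^2(S(E);H)$ such that
$\langle x,m_i\rangle=e_i$ for all $i$. Isomorphisms of thickenings and of
normal data are required to cover the identity of $V$.
\end{definition}

\begin{lemma}\label{lem:thick}
\textup{(a)} Any two thickenings of $M$ are isomorphic. A thickening of $M$
extends over any cobordism from $M$ to $M'$, uniquely up to isomorphism
relative to $M$.

\textup{(b)} An automorphism of a thickening $E$ of $M$ can be deformed through
automorphisms until it is the identity outside one $3$-disc in each component.
On each disc it is then given by a map $(D^3,\partial D^3)\to(\Spin(3),1)$. It
acts trivially on $H^2(S(E);H)$.
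\end{lemma}

\begin{proof}
Let $G\subset\Spin(n+3)$ be the preimage of
$(\mathrm{O}(3)\times\mathrm{O}(n))\cap\SO(n+3)$. The projection
$G\to\mathrm{O}(n)$ is onto with kernel $\Spin(3)=S^3$, and a thickening of an
$n$-manifold is a lift of its structure group to $G$. Since $S^3$ is
$2$-connected, lifts extend over cells of dimension $\le4$ and isomorphisms of
lifts extend over cells of dimension $\le3$. A cobordism can be built on $M$
without $4$-handles, so (a) follows.

An automorphism is a section of a bundle of groups with fibre $S^3$. It can be
deformed to $1$ on the complement $M_\circ$ of the open discs, which has a
$2$-dimensional spine. The last assertion follows because the restriction
$H^2(S(E);H)\to H^2(S(E|M_\circ);H)$ is injective, the relative cohomology
being in degrees $3$ and $5$.
\end{proof}

Let $F\co M\hookrightarrow S^6$ be an embedding. Its tubular neighbourhood
$D(E)$ is a thickening. The closed complement $C_F$ is simply connected by
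general position, and the Thom isomorphism gives
$H_2(C_F)\approx H_3(D(E),S(E))\approx H$ with $m_i\mapsto e_i$. Hence there is
a unique $x_F\in H^2(C_F;H)$ with $\langle x_F,m_i\rangle=e_i$ for all $i$. We
call $(E,x_F|S(E))$ \textit{the normal datum of $F$}. Its isomorphism class is
an isotopy invariant.

\begin{proposition}\label{prop:torsor}
The group $H^2(M;H)$ acts freely and transitively, by $(E,x)\mapsto(E,x+u)$, on
the set of isomorphism classes of normal data on $M$.
\end{proposition}

\begin{proof}
The set is not empty, since $M$ embeds in $S^6$ by Whitney's theorem. By the
Gysin sequence, $H^2(M;H)$ injects into $H^2(S(E);H)$ as the subgroup of classes
vanishing on all meridians. Now apply Lemma~\ref{lem:thick}.
\end{proof}

\subsection{The choice of an origin}
For a thickening $E$ of $M$, write $S=S(E)$ and $S_i=S(E|M_i)$. These are
closed spin $5$-manifolds. Their Wu classes vanish, so for mod $2$ classes
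$\alpha$ and $y$ of degrees $1$ and $2$ on $S_i$ we have
\begin{equation}\label{eqn:wu}
\alpha y^2=Sq^2(\alpha y)+Sq^1(\alpha^2y)=0.
\end{equation}

\begin{lemma}\label{lem:origin}
There is a normal datum $(E,x^0)$ on $M$ such that $x^0_j|S_i=0$ for $j\ne i$
and $\langle\alpha P(x^0_i),[S_i]\rangle=0$ for all $i$ and all
$\alpha\in H^1(M_i;\Z)$.
\end{lemma}

\begin{proof}
Start with any $(E,x)$. For $j\ne i$ the class $x_j|S_i$ comes from $M_i$ and
can be subtracted. By (\ref{eqn:wu}), there is a homomorphism
$\kappa_i\co H^1(M_i;\Z)\to R_i$ with
$\langle\alpha P(x_i),[S_i]\rangle=2(\kappa_i(\alpha))$. Adding
$u\in H^2(M_i;R_i)$ to $x_i$ adds $\alpha\cdot u$ to $\kappa_i(\alpha)$. By
Poincar\'e duality every homomorphism $H^1(M_i;\Z)\to R_i$ has the form
$\alpha\mapsto\alpha\cdot u$. (For $i\in\cN$, note that
$H^1(M_i;\Z)\otimes\Z_2$ injects into $H^1(M_i;\Z_2)$.) So we can make
$\kappa_i$ zero.
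\end{proof}

We fix such an $(E,x^0)$ from now on. Over an orientable $M_i$ one may take
$S_i=S^2\times M_i$, with $x_i^0$ pulled back from $S^2$.

\begin{definition}
The \textit{linking matrix} $\ell(F)$ is the unique $\ell\in H^2(M;H)$ such
that the normal datum of $F$ is isomorphic to $(E,x^0+\ell)$.
\end{definition}

For $x=x^0+\ell$ we have
\begin{equation}\label{eqn:ell}
x_j|S_i=\ell_{ij}\quad(j\ne i),\qquad
\langle\alpha P(x_i),[S_i]\rangle=2(\alpha\cdot\ell_{ii})\quad
(\alpha\in H^1(M_i;\Z)).
\end{equation}
Thus, for $j\neq i$, the entry $\ell_{ij}(F)$ is the restriction to $M_i$ of
the Alexander dual of $F(M_j)$. Only the diagonal entries depend on the choice
of $x^0$.

\section{Fillings and exteriors}\label{sect:fillings}
This section reduces the classification to a bordism problem. Let $(E,x)$ be a
normal datum on $M$, and choose a map $\xi\co S\to K$ representing $x$.

\begin{definition}
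A \textit{filling} of $(E,\xi)$ is a compact spin $6$-manifold $C$ with a spin
identification $\partial C=-S$ and a map $C\to K$ extending $\xi$. It is
\textit{an exterior of} an embedding $F$ if some orientation-preserving
diffeomorphism $D(E)\cup C\to S^6$ restricts to $F$ on the zero section. For
two fillings we put
\[
[C',C]:=[C'\cup_S(-C)]\in\OS_6(K),
\]
and we call them \textit{bordant} if this class is zero.
\end{definition}

An embedding has an exterior if and only if its normal datum is isomorphic to
$(E,x)$. The map to $K$ then represents $x_F$. Isotopic embeddings have the
same exteriors. The usual cutting and pasting bordisms give
\begin{equation}\label{eqn:paste}
[C'',C]=[C'',C']+[C',C],\qquad [C\cup U,C]=[\widehat U].
\end{equation}
Here $U$ is any spin bordism over $K$ from $(S,\xi)$ to itself, and
$\widehat U$ is obtained by gluing its two ends together.

The following lemma is the geometric part of the proof.

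\begin{lemma}\label{lem:surgery}
Let $V$ be of the type of $M$ and of dimension $n=3$ or $4$. Suppose that $V$
is a proper submanifold of a compact spin $(n+3)$-manifold $Z=D(E_V)\cup Y$,
where $D(E_V)$ is its tubular neighbourhood, and that $\eta\co Y\to K$ takes
each meridian $m_i$ to $e_i\in\pi_2(K)$. Assume that $Z$ is closed if $n=3$,
and that $\partial Z=\partial(S^6\times[0,1])$ as oriented manifolds if $n=4$.
Then, by surgeries in $\Int Y$ compatible with the spin structure and with
$\eta$, we can make $Z$ diffeomorphic to $S^6$ if $n=3$, and to
$S^6\times[0,1]$ relative to the boundary if $n=4$.
\end{lemma}

\begin{proof}
By surgeries on spheres of dimension $0$ and $1$ we make $Y$ connected and
simply connected. The kernel of $\eta_*\co\pi_2(Y)\to H$ is then finitely
generated. Its generators are represented by disjoint embedded spheres, which
have trivial normal bundles since $Y$ is spin, and we kill them by surgery. Now
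$\pi_2(Y)\approx H$ is generated by the meridians, which are null-homotopic in
$Z$. Since $V$ has codimension three, $\pi_k(Y)\to\pi_k(Z)$ is onto for
$k\le2$. Therefore $Z$ is $2$-connected.

Next, disregarding $V$, we find a framed link $L$ of $3$-spheres in $\Int Z$ on
which surgery gives the required manifold. A closed $2$-connected $6$-manifold
is a connected sum of $S^6$ and copies of $S^3\times S^3$
(\cite[Theorem~1]{wall} together with \cite{k-m,smale}). So for $n=3$ we take
one sphere $S^3\times\{*\}$ in each summand.

For $n=4$, cap off $Z$ by two discs. Since $\OS_7=0$ \cite{stong}, the result
$\widehat Z$ bounds a spin $8$-manifold $X$, which we make $3$-connected by
surgery. The pair $(X,\widehat Z)$ is $3$-connected, so by duality the reduced
homology of $X$ is free and concentrated in degree $4$. By Smale's theorem on
minimal handle decompositions \cite{smale}, $X$ consists of one $0$-handle and
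some $4$-handles. Hence surgery on the belt spheres of these handles turns
$\widehat Z$ into the standard $S^7$. We isotope these spheres off the two caps
and call their union $L$. By the disc theorem, the complement of the caps in
$S^7$ is diffeomorphic to $S^6\times[0,1]$ relative to the boundary.

It remains to isotope $L$ off $V$. Make it transverse to $V$ and let $\Lambda$
be a component. Removing from $\Lambda$ small discs around $\Lambda\cap V$, we
see that the signed sum of the meridians at these points is null-homologous in
$Z\smallsetminus V$. Applying $\eta_*$, we find that the intersection number of
$\Lambda$ with each $V_i$ is zero in $R_i$.

For $i\in\cO$ we can thus pair off the points of $\Lambda\cap V_i$ with
opposite signs. For $i\in\cN$ we pair them off arbitrarily. Since $V_i$ is
connected and non-orientable, each pair can be joined by an arc in $V_i$ such
that the two signs are opposite with respect to an orientation of $V_i$ along
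this arc. In both cases the Whitney trick \cite[\S6]{milnor} removes the pair,
because $Z$ is simply connected and both $L$ and $V$ have codimension at least
three. In particular, a generic Whitney disc is embedded and its interior
misses $L\cup V$. So $L$ can be isotoped, with its framing, into $\Int Y$. The
spin structure extends over the trace of the surgery on $L$, and so does $\eta$
since $\pi_3(K)=0$.
\end{proof}

\begin{proposition}\label{prop:fill}
\textup{(a)} Every filling is bordant to an exterior of an embedding.

\textup{(b)} Let $W$ be a cobordism from $M$ to $M'$ with a normal datum
represented by $(E_W,\xi_W)$. Let $C$ and $C'$ be exteriors of embeddings $F$
and $F'$, filling the restrictions of $(E_W,\xi_W)$ to $M$ and to $M'$. If $C'$
is bordant to $C\cup S(E_W)$, then $F\times\{0\}\sqcup F'\times\{1\}$ extends
to a proper embedding $W\hookrightarrow S^6\times[0,1]$.

\textup{(c)} Two embeddings of $M$ with bordant exteriors are isotopic.
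\end{proposition}

\begin{proof}
For (a), apply Lemma~\ref{lem:surgery} to $Z=D(E)\cup C$.

For (b), let $Y$ be a spin null-bordism over $K$ of $C'\cup-(C\cup S(E_W))$,
and glue $D(E_W)$ to it along $S(E_W)$. The boundary of the resulting manifold
consists of $D(E')\cup C'$ and $-(D(E)\cup C)$, where $E$ and $E'$ are the
restrictions of $E_W$. These are two copies of $S^6$, containing $F'(M')$ and
$F(M)$. Apply Lemma~\ref{lem:surgery} with $V=W$.

For (c), take $W=M\times[0,1]$ with the product datum. By (b) the embeddings
are concordant. By Hudson's theorem \cite{hudson}, concordant smooth embeddings
of a closed manifold in codimension at least three are isotopic.
\end{proof}

\section{The characteristic numbers}\label{sect:numbers}
In this section we compute $\OS_5(K)$ and $\OS_6(K)$. The latter group also
occurs in Zhubr's classification of simply connected $6$-manifolds
\cite{zhubr}. We give a direct calculation in the coordinates we need.

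For a closed spin $6$-manifold $X$ and $x\in H^2(X;H)$, let $\chi(X,x)$ be the
family of numbers
\begin{equation}\label{eqn:chi}
h_i=\frac{4x_i^3-p_1(X)x_i}{24}\ \ (i\in\cO),\qquad
\lambda_{ij}=x_iP(x_j),\qquad \mu_{ijk}=x_ix_jx_k,
\end{equation}
all evaluated on $[X]$. Let $\gamma_i\in\OS_6(K)$ be the class of $\C P^3$,
where $x_i$ is the standard generator and $x_j=0$ for $j\ne i$.

\begin{proposition}\label{prop:groups}
\textup{(a)} An element of $\OS_5(K)$ is zero if and only if its numbers
$x_iSq^1x_j$ vanish for all $i<j$ in $\cN$.

\textup{(b)} The numbers \textup{(\ref{eqn:chi})} define an epimorphism
$\chi\co\OS_6(K)\to A(M)$, whose kernel is generated by
$\gamma_1,\dots,\gamma_r$.
\end{proposition}

\begin{proof}
The groups $\OS_q$ are $\Z,\Z_2,\Z_2,0,\Z,0,0$ for $q=0,\dots,6$, and the $K3$
surface generates $\OS_4$ \cite{stong}. A product splits stably as the wedge of
the smash products of its factors, so we may treat these smash products one at
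a time. We use the reduced Atiyah--Hirzebruch spectral sequence. Its
differential $E^2_{p,1}\to E^2_{p-2,2}$ is dual to $Sq^2$, and
$E^2_{p,0}\to E^2_{p-2,1}$ is reduction mod $2$ followed by the dual of $Sq^2$
\cite{teichner}.

For a mod $2$ class $y$ of degree $2$, write $y'=Sq^1y$ and $y''=Sq^2y'$. We
recall the following facts \cite{e-m,serre}. In degrees $\le8$, the mod $2$
cohomology of $K(\Z_2,2)$ is polynomial on $y,y',y''$, where $y$ is the
fundamental class. Its integral homology in degrees $2,\dots,6$ is
$\Z_2,0,\Z_4,\Z_2,\Z_2$. For every $i$, the groups $H_2(K_i)=R_i$ and
$H_4(K_i)=\Gamma_i$ are generated by $a_2=[\C P^1]$ and $a_4=[\C P^2]$, and
$\langle P(x_i),a_4\rangle=1$. The group $H_5(K(\Z_2,2))$ is generated by the
class $a_5$ of the Wu manifold $\mathrm{SU}(3)/\SO(3)$ with $y=w_2$, on which
$y^2=0$ and $yy'=y''\ne0$.

\smallskip
\textit{The space $K(\Z,2)$.} In total degree $5$ the only term is $E^2_{4,1}$,
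which injects into $E^2_{2,2}$. So $\OS_5(K(\Z,2))=0$. It is well known that
$(x^3,h)\co\OS_6(K(\Z,2))\to\Z^2$ is an isomorphism (\cite{wall}; see also
\cite[\S3]{olbermann}). It takes $\C P^3$ to $(1,0)$ and $S^2\times K3$ to
$(0,2)$.

\smallskip
\textit{The space $K(\Z_2,2)$.} The differentials from $E^2_{5,0}$ and
$E^2_{4,1}$ are injective, since $\langle y'',a_5\rangle\ne0$ and $y^2\ne0$.
The differential $E^2_{5,1}\to E^2_{3,2}$ is onto, since $y''\ne0$. Thus
$\OS_5(K(\Z_2,2))=0$.

The kernel of the last differential has order two. It is hit from $E^2_{7,0}$,
because $Sq^2(yy')=y^2y'+yy''$ is non-zero on
$S^2\times\mathrm{SU}(3)/\SO(3)$ when $y$ is the sum of the two generators. The
term $E^2_{4,2}$ is hit because $Sq^2(y^2)=y'^2\ne0$.

The term $E^\infty_{2,4}$ is generated by $S^2\times K3$. The substitution
$x\mapsto-x$ acts as $-1$ on $\OS_6(K(\Z,2))$ and does not change the reduction
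of $x$ mod $2$. Hence the image of this group in $\OS_6(K(\Z_2,2))$ is
annihilated by $2$. As $S^2\times K3$ is divisible by $2$ in $\OS_6(K(\Z,2))$,
we get $E^\infty_{2,4}=0$. Only $E^2_{6,0}=\Z_2$ is left. Since $y^3\ne0$ on
$\C P^3$, the group $\OS_6(K(\Z_2,2))$ has order two and is generated by
$\C P^3$.

\smallskip
\textit{The spaces $K_i\wedge K_j$.} Let $y$ and $z$ be the reductions of $x_i$
and $x_j$ mod $2$. The integral homology in degree $6$ is
$(R_i\otimes\Gamma_j)\oplus(\Gamma_i\otimes R_j)$, with generators
$a_2\times a_4$ and $a_4\times a_2$ and coordinates
$(\lambda_{ij},\lambda_{ji})$. The class $Sq^2(yz)=y^2z+y'z'+yz^2$ is non-zero
on both generators. Hence $E^2_{4,1}$ and $E^2_{4,2}$ are killed, and
$E^3_{6,0}$ is the subgroup given by $\lambda_{ij}\equiv\lambda_{ji}\pmod2$.

The mod $2$ cohomology in degree $5$ has a basis consisting of $y'z$ (if
$i\in\cN$) and $yz'$ (if $j\in\cN$). The classes $Sq^2(y'z)=y''z+y'z^2$ and
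$Sq^2(yz')=yz''+y^2z'$ pair with $a_5\times a_2$ and $a_2\times a_5$ by the
identity matrix, so $E^2_{5,1}$ is killed too. There is no room for further
differentials in total degrees $5$ and $6$. Thus $\rOS_6=E^3_{6,0}$ and
$\rOS_5=H_5=\operatorname{Tor}(R_i,R_j)$.

The last group vanishes unless $i,j\in\cN$, in which case it has order two. Its
generator then has non-zero reduction mod $2$ and is annihilated by
$Sq^1(yz)=y'z+yz'$. So it is detected by $yz'$.

\smallskip
\textit{The remaining spaces.} The space $K_i\wedge K_j\wedge K_k$ is
$5$-connected, and $\mu_{ijk}$ identifies its group $\rOS_6=H_6$ with
$R_i\otimes R_j\otimes R_k$. Longer smash products are $7$-connected. Adding up
all the contributions, we obtain (a) and (b).
\end{proof}

\section{The invariant}\label{sect:invariant}
We now determine how far the exterior of an embedding is from being unique up
to bordism, and then prove the classification. Fix $\ell\in H^2(M;H)$, put
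$x=x^0+\ell$ and represent it by $\xi\co S\to K$. All fillings below are
fillings of $(E,\xi)$.

Note first that $\delta_\ell$ is indeed a homomorphism. On an oriented
$3$-manifold the cube of an integral class of degree $1$ is zero. The cube of a
mod $2$ class is additive, because
$\alpha^2\beta+\alpha\beta^2=Sq^1(\alpha\beta)=0$.

\begin{lemma}\label{lem:product}
Let $t$ be the generator of $H^1(S^1)$. For every $\alpha\in H^1(M;H)$,
\[
\chi(S^1\times S,\,x+t\alpha)=\delta_\ell(\alpha).
\]
\end{lemma}

\begin{proof}
On $S^1\times S_a$, the $b$th component of $x+t\alpha$ for $b\ne a$ is
$u_{ab}:=\ell_{ab}+t\alpha_{ab}$, which is pulled back from the $4$-manifold
$S^1\times M_a$. The stable tangent bundle is pulled back from $M_a$, so
$p_1=0$. Hence $S^1\times S_a$ contributes only to those numbers which involve
the index $a$.

For $i\in\cO$, (\ref{eqn:ell}) gives
\[
\langle(x_i+t\alpha_{ii})^3,[S^1\times S_i]\rangle
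=3\langle\alpha_{ii}x_i^2,[S_i]\rangle=6\,\alpha_{ii}\cdot\ell_{ii},
\]
whence $h_i=\alpha_{ii}\cdot\ell_{ii}$. The contribution of $S^1\times S_i$ to
$\mu_{ijk}$ is
\[
\langle u_{ij}u_{ik},[S^1\times M_i]\rangle
=\alpha_{ij}\cdot\ell_{ik}+\alpha_{ik}\cdot\ell_{ij},
\]
and likewise for $j$ and $k$. This gives the formula for $\mu_{ijk}$.

The contributions of $S^1\times S_i$ and $S^1\times S_j$ to $\lambda_{ij}$ are
\begin{align*}
\langle P(u_{ij}),[S^1\times M_i]\rangle
&=2(\alpha_{ij}\cdot\ell_{ij})+\langle P(t\alpha_{ij}),[S^1\times M_i]\rangle,\\
\langle u_{ji}P(x_j+t\alpha_{jj}),[S^1\times S_j]\rangle
&=\langle\alpha_{ji}P(x_j),[S_j]\rangle+2(\alpha_{jj}\cdot\ell_{ji}).
\end{align*}
If $i\in\cN$, they are read mod $2$, and they vanish by $t^2=0$ and
(\ref{eqn:wu}). If $i\in\cO$, then $\alpha_{ji}$ is integral, and
$\langle\alpha_{ji}P(x_j),[S_j]\rangle=2(\alpha_{ji}\cdot\ell_{jj})$ by
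(\ref{eqn:ell}).

It remains to see, for $i\in\cO$ and $\beta=\alpha_{ij}$, that
$P(t\beta)=2(t\beta^3)$ on $S^1\times M_i$. For $j\in\cO$ both sides vanish.
For $j\in\cN$, consider the sum of the three real line bundles with first
Stiefel--Whitney classes $t$, $\beta$ and $t+\beta$. It is orientable and has
$w_2=t\beta+\beta^2$. It is flat, so its $p_1$ vanishes in
$H^4(S^1\times M_i)=\Z$. Every $\SO(3)$-bundle satisfies
$P(w_2)\equiv p_1\pmod4$ (see \cite{d-w}). Therefore
\[
0=P(t\beta)+P(\beta^2)+2(t\beta^3),
\]
and $P(\beta^2)=0$ since it comes from $M_i$.
\end{proof}

\begin{proposition}\label{prop:indet}
Let $C$ be an exterior of $F$. As $C'$ runs over all exteriors of $F$, the
class $[C',C]$ runs over the subgroup $\chi^{-1}(\im\delta_\ell)$ of
$\OS_6(K)$.
\end{proposition}

\begin{proof}
Take an automorphism $\varphi$ of the thickening $E$ and a homotopy from
$\xi\circ\varphi$ to $\xi$. Attaching $S\times[0,1]$ to $C$ by $\varphi$, and
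mapping it to $K$ by the homotopy, we obtain a filling $C_\varphi$. It is again
an exterior of $F$, because $\varphi$ acts on $D(E)$ and fixes the zero
section.

Every exterior $C'$ of $F$ is bordant to one of this form. Indeed, by the
uniqueness of tubular neighbourhoods, there is an orientation-preserving
diffeomorphism $D(E)\cup C'\to D(E)\cup C$ which restricts to an orthogonal
bundle automorphism $\varphi$ of $D(E)$. Since $S^6$ has only one spin
structure, $\varphi$ lifts to an automorphism of the thickening. The induced
diffeomorphism $C'\to C$ respects the meridians, so it commutes up to homotopy
with the maps to $K$. This homotopy makes $C'\times[0,1]$ a bordism from $C'$
to some $C_\varphi$.

By (\ref{eqn:paste}), the classes $[C',C]$ are therefore exactly the classes
$[T_\varphi,\hat x]$, where $T_\varphi$ is the mapping torus of
$\varphi\co S\to S$ and $\hat x\in H^2(T_\varphi;H)$ is any class restricting
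to $x$ on the fibre $S$.

By Lemma~\ref{lem:thick}(b), we may suppose that $\varphi$ is supported over
one disc in each $M_i$, where it is given by $k_i\in\pi_3(\Spin(3))=\Z$. All
integers $k_i$ occur. Then $T_\varphi$, as an $S^2$-bundle over $S^1\times M$,
is the fibre connected sum of $S^1\times S$ with the $S^2$-bundles $B(k_i)$
over $S^4$ having these clutching functions. The trace of the fibre sum, formed
by attaching copies of $D^1\times D^4\times S^2$, is a spin bordism from
$(S^1\times S)\sqcup\bigsqcup_iB(k_i)$ to $T_\varphi$. A class of degree $2$ on
either end, with the value $e_i$ on the $i$th meridians, extends over the
trace.

The bundle $B(1)$ is the twistor fibration $\C P^3\to S^4$ up to orientation,
and $B(k)$ is a fibre sum of copies of $\pm B(1)$. So $B(k_i)$ represents
$k_i\gamma_i$, up to a fixed sign. Since $H^1(S;H)=H^1(M;H)$, the classes on
$S^1\times S$ restricting to $x$ are the classes $x+t\alpha$. Hence the
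$[T_\varphi,\hat x]$ are exactly the elements
\[
[S^1\times S,\,x+t\alpha]+\textstyle\sum_ik_i\gamma_i
\qquad(\alpha\in H^1(M;H),\ k_i\in\Z).
\]
The assertion follows from Lemma~\ref{lem:product} and
Proposition~\ref{prop:groups}(b).
\end{proof}

\begin{definition}\label{defn:Delta}
Let $\ell(F)=\ell(F')=\ell$. Glue $C_{F'}$ to $-C_F$ by an isomorphism of the
normal data, and on the resulting closed spin $6$-manifold $X$ choose a class
$\hat x\in H^2(X;H)$ which restricts to $x_{F'}$ and $x_F$. We put
\[
\Delta(F',F):=\chi(X,\hat x)\in A(M)/\im\delta_\ell .
\]
\end{definition}

Equivalently, $\Delta(F',F)$ is the class of $\chi[C',C]$ for exteriors $C'$
and $C$ of $F'$ and $F$. By Proposition~\ref{prop:indet} and
(\ref{eqn:paste}), it depends only on the isotopy classes of $F'$ and $F$, and
$\Delta(F'',F)=\Delta(F'',F')+\Delta(F',F)$.

\begin{theorem}\label{thm:main}
Let $M$ be any closed $3$-manifold.

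\textup{(a)} A class $\ell\in H^2(M;H)$ is the linking matrix of an embedding
$M\hookrightarrow S^6$ if and only if
\[
w_1(M_i)\cdot\ell_{ij}=w_1(M_j)\cdot\ell_{ji}\qquad\text{for all }i,j\in\cN.
\]

\textup{(b)} For any embedding $F_0$ with $\ell(F_0)=\ell$, the map
$F\mapsto\Delta(F,F_0)$ is a bijection
\[
\{F\in\Emb(M,S^6)\mid\ell(F)=\ell\}\stackrel{\approx}{\to}A(M)/\im\delta_\ell .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:fill}(a), $\ell$ is realised if and only if a filling
exists, that is, if and only if $[S,\xi]=0$ in $\OS_5(K)$. Let $i<j$ be in
$\cN$. On $S_i$ the number $x_iSq^1x_j$ equals
$\langle Sq^1\ell_{ij},[M_i]\rangle=w_1(M_i)\cdot\ell_{ij}$. On the oriented
manifold $S_j$ it equals $x_jSq^1x_i$, and hence $w_1(M_j)\cdot\ell_{ji}$. On
any other $S_k$ it vanishes, both factors being pulled back from $M_k$. So (a)
follows from Proposition~\ref{prop:groups}(a).

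We prove surjectivity in (b). Let $C_0$ be an exterior of $F_0$ and $X$ a
closed spin $6$-manifold over $K$. By Proposition~\ref{prop:fill}(a), the
filling $C_0\sqcup X$ is bordant to an exterior $C$ of some embedding. Then
$[C,C_0]=[X]$, and $\chi$ is onto.

For injectivity, suppose that $\Delta(F',F)=0$, and take exteriors $C'$ and $C$
of $F'$ and $F$. Then $[C',C]\in\chi^{-1}(\im\delta_\ell)$. By
Proposition~\ref{prop:indet}, $F$ has an exterior $C''$ with $[C'',C]=[C',C]$.
Thus $C''$ is bordant to $C'$, and $F$ is isotopic to $F'$ by
Proposition~\ref{prop:fill}(c).
\end{proof}

\begin{remark}\label{rem:compare}
If $i\in\cO$ and $V^4\subset X$ is dual to $x_i$, with normal Euler class $e$,
then $h_i=-(\sigma(V)-e^2)/8$. This is the expression in \cite{takase}. Up to
sign, $h_i$ is the number which defines the Kreck invariant of
\cite{skopenkov}.

For connected orientable $M$, the group in (b) is $\Z/d\Z$, where $d$ is the
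divisibility of $\ell$ modulo torsion, as in \cite{skopenkov}. For two
orientable components, the four entries of $\alpha$ give the four families of
relations in \cite{avvakumov}, with $\ell_{11},\ell_{12},\ell_{22},\ell_{21}$
in the roles of the Whitney invariants $W_1,L_1,W_2,L_2$.

The groups $\Z_4$ and the cubic term in (\ref{eqn:delta}) do not occur in the
orientable case. For example, let $M_1=\R P^3$, let $M_2$ be non-orientable and
let $\ell_{21}=0$ and $\ell_{22}=0$. For $M=M_1\sqcup M_2$, the group in (b) is
$\Z\oplus\Z_2$ if $\ell_{12}=0$, and $\Z\oplus\Z_4$ if $\ell_{12}\ne0$.
\end{remark}

All embeddings with a given linking matrix can be constructed from one of them.

\begin{corollary}\label{cor:sum}
We have $\ell(F')=\ell(F)$ if and only if $F'$ is isotopic to a componentwise
connected sum $F\conn g$, where $g$ is a link of $r$ copies of $S^3$ in $S^6$.
\end{corollary}

\begin{proof}
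Choose a $6$-ball $B$ meeting $F(M)$ in a standard system $T_0$ of $r$ discs,
one in each component. Every link $g$ is obtained, up to isotopy, from the
trivial link $g_0$ by replacing such a system with a system $T\subset B$ of
proper discs which agrees with it near $\partial B$. The same replacement turns
$F$ into $F\conn g$. Since $\pi_2(\SO(3))=0$, the standard normal framing near
$\partial B$ extends over $T$. It identifies the thickenings of $F$ and
$F\conn g$, and also the boundaries of the exteriors $B_T$ and $B_{T_0}$ of the
two systems in $B$.

Both $H_2(B_T)$ and $H_2(B_T\cap\partial B)$ are free on the meridians, and the
corresponding groups $H_1$ vanish. So the part of $x_F$ outside $B$ extends
over $B_T$, and the extension is $x_{F\conn g}$. The two normal data thus agree
over $M_\circ$. By the injectivity used in Lemma~\ref{lem:thick}(b), we get
$\ell(F\conn g)=\ell(F)$.

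Cancelling the common part outside $B$, we can compute $\Delta(F\conn g,F)$ on
$B_T\cup-B_{T_0}$. The same manifold computes $\Delta(g,g_0)$. Hence
$\Delta(F\conn g,F)$ is represented by the image of $\Delta(g,g_0)$ under the
reduction of coefficients $A(S^3\sqcup\dots\sqcup S^3)\to A(M)$, which omits
$h_i$ for $i\in\cN$. This map is onto, and $\Delta(g,g_0)$ takes every value by
Theorem~\ref{thm:main} for spheres. Theorem~\ref{thm:main} for $M$ finishes the
proof.
\end{proof}

\begin{corollary}\label{cor:nonori}
If $M$ is connected and non-orientable, then
$\ell\co\Emb(M,S^6)\to H^2(M;\Z_2)$ is a bijection, and $F\conn g$ is isotopic
to $F$ for all $F\co M\hookrightarrow S^6$ and $g\co S^3\hookrightarrow S^6$.
For an arbitrary closed $3$-manifold $M$, the set $\Emb(M,S^6)$ is finite if
and only if no component of $M$ is orientable.
\end{corollary}

\begin{proof}
In the first case $A(M)=0$ and the condition in Theorem~\ref{thm:main}(a) is
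empty. If $\cO=\emptyset$, then $H^2(M;H)$ and $A(M)$ are finite. If
$i\in\cO$, then $h_i$ maps $A(M)/\im\delta_0$ onto $\Z$.
\end{proof}

For instance, $S^1\times\R P^2$ has exactly four embeddings in $S^6$ up to
isotopy, and the non-orientable $S^2$-bundle over $S^1$ has exactly two.

\section{Homology bordism}\label{sect:bordism}
In this section we study how the classification behaves under homology
cobordism. A cobordism $W$ from $M$ to $M'$ is a \textit{homology cobordism} if
$H_*(W,M;\Z)=H_*(W,M';\Z)=0$. Embeddings $F$ of $M$ and $F'$ of $M'$ are
\textit{homology bordant through $W$} if $F\times\{0\}\sqcup F'\times\{1\}$
extends to a proper embedding $W\hookrightarrow S^6\times[0,1]$.

\begin{theorem}\label{thm:bordism}
Let $W$ be a homology cobordism between closed $3$-manifolds $M$ and $M'$.
Every embedding $F$ of $M$ is homology bordant through $W$ to an embedding $F'$
of $M'$, which is unique up to isotopy. The correspondence $F\mapsto F'$ is a
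bijection
\[
\Emb(M,S^6)\stackrel{\approx}{\to}\Emb(M',S^6).
\]
\end{theorem}

\begin{proof}
Let $C$ be an exterior of $F$, filling $(E,\xi)$. Extend $E$ to a thickening
$E_W$ of $W$ by Lemma~\ref{lem:thick}(a). We have $H^*(W,M;H)=0$. The same holds
with coefficients twisted by $w_1(E_W)=w_1(W)$, since these groups are dual to
$H_*(W,M';H)$. The Gysin sequence gives
\begin{equation}\label{eqn:vanish}
H^*(S(E_W),S(E);H)=0.
\end{equation}
Hence $\xi$ extends to a map $\xi_W\co S(E_W)\to K$, and $C\cup S(E_W)$ is a
filling of the restriction of $(E_W,\xi_W)$ to $M'$. By
Proposition~\ref{prop:fill}(a) it is bordant to an exterior of some $F'$. By
Proposition~\ref{prop:fill}(b), $F$ and $F'$ are homology bordant through $W$.

Conversely, take any proper embedding of $W$ extending $F$, with other end
$F'$. By Lemma~\ref{lem:thick}(a), we can identify its tubular neighbourhood
with $D(E_W)$ relative to $M$. Its closed complement $Y$ is simply connected and
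has $H_2(Y)\approx H$, so it carries a class with the value $e_i$ on $m_i$.
This class restricts to $x_F$ on $C$. By (\ref{eqn:vanish}), it restricts on
$C\cup S(E_W)$ to the class of the map already chosen. That map therefore
extends over $Y$, and $Y$ becomes a bordism from $C\cup S(E_W)$ to an exterior
of $F'$. So $F'$ is unique up to isotopy by Proposition~\ref{prop:fill}(c).
Reversing $W$ gives the inverse correspondence.
\end{proof}

To compute this bijection when $M'=M$ is oriented, we use the following
calculation, whose right-hand side goes back to Bo\'echat and Haefliger
\cite{b-h}.

\begin{lemma}\label{lem:closed}
Let $(E_V,x)$ be a normal datum, with $H=\Z$, on a closed connected oriented
$4$-manifold $V$. Write $2x=e+c$, where $e$ is the Euler class of the vertical
tangent bundle of $S(E_V)$ and $c\in H^2(V)$. Then $c\equiv w_2(V)\pmod2$ and
\[
h(S(E_V),x)=\frac{c^2-\sigma(V)}8 .
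\]
\end{lemma}

\begin{proof}
The class $2x-e$ vanishes on the meridian, so it comes from $V$. Modulo $2$ we
have $e=w_2(E_V)=w_2(V)$. Since $e^2=p_1(E_V)$, integration over the fibre gives
the equalities of numbers $4x^3=p_1(E_V)+3c^2$ and
$p_1(S(E_V))x=p_1(E_V)+3\sigma(V)$.
\end{proof}

\begin{corollary}\label{cor:bordism}
Let every component of $M$ be an oriented rational homology sphere. Two
embeddings of $M$ in $S^6$ are isotopic if and only if they are homology
bordant and have the same linking matrix.
\end{corollary}

\begin{proof}
Necessity is clear. Let $F$ and $F'$ be homology bordant through $W$, with
$\ell(F)=\ell(F')$, and use the notation of the proof of
Theorem~\ref{thm:bordism}. The normal data at the two ends of $W$ are
isomorphic. We identify them and deform $\xi_W$ so that it equals $\xi$ at both
ends. Gluing the ends gives a normal datum $(\widehat E,\hat x)$ on a closed
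$4$-manifold $\widehat W$. As $F'$ has an exterior bordant to $C\cup S(E_W)$,
(\ref{eqn:paste}) gives
\begin{equation}\label{eqn:closed}
\Delta(F',F)=\chi(S(\widehat E),\hat x).
\end{equation}
So far we have not used the hypothesis on $M$. It implies
$H^2(\widehat W;\Q)=0$ by the Mayer--Vietoris sequence. Over $\widehat W_i$,
the classes $\hat x_j$ with $j\ne i$ come from the base and so are torsion. The
number $h_i$ vanishes by Lemma~\ref{lem:closed}. Hence $\Delta(F',F)=0$, and
Theorem~\ref{thm:main} applies.
\end{proof}

For integral homology spheres the linking matrix is always zero, and the case
$r=1$ is Takase's result \cite{takase}.

\begin{remark}
Corollary~\ref{cor:bordism} is false for $M=S^1\times S^2$. Let
$\ell(F)=d\in H^2(M)=\Z$ be even and non-zero. Let $\tau$ be the diffeomorphism
of $M$ given by the generator of $\pi_1(\SO(3))$. Then $F$ and $F\circ\tau$ are
homology bordant through the mapping cylinder of $\tau$. Since $\tau$ acts
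trivially on cohomology, (\ref{eqn:ell}) gives $\ell(F\circ\tau)=d$.

Here $\widehat W$ is the non-trivial oriented $S^2$-bundle over the torus. Its
signature is zero, and its second homology is generated by a fibre and a
section of square $1$. The class $c$ takes the value $2d$ on the fibre and an
odd value $m$ on the section, so $c^2=4d(m-d)$. By (\ref{eqn:closed}) and
Lemma~\ref{lem:closed}, $\Delta(F\circ\tau,F)=d/2\ne0$ in $\Z/d\Z$. Thus
$F\circ\tau$ is not isotopic to $F$.
\end{remark}

\begin{thebibliography}{00}

\bibitem{avvakumov}S.~Avvakumov,
{\em The classification of linked $3$-manifolds in $6$-space},
arXiv:1704.06501.

\bibitem{b-h}J.~Bo\'echat and A.~Haefliger,
{\em Plongements diff\'erentiables des vari\'et\'es orient\'ees de dimension $4$ dans $\R^7$},
Essays on Topology and Related Topics, 156--166, Springer, New York, 1970.

\bibitem{d-w}A.~Dold and H.~Whitney,
{\em Classification of oriented sphere bundles over a $4$-complex},
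Ann.\ of Math.\ 69 (1959) 667--677.

\bibitem{e-m}S.~Eilenberg and S.~MacLane,
{\em On the groups $H(\Pi,n)$, II},
Ann.\ of Math.\ 60 (1954) 49--139.

\bibitem{fang}F.~Fang,
{\em Embedding four manifolds in $\R^7$},
Topology 33 (1994) 447--454.

\bibitem{hae1}A.~Haefliger,
{\em Knotted $(4k-1)$-spheres in $6k$-space},
Ann.\ of Math.\ 75 (1962) 452--466.

\bibitem{hae3}A.~Haefliger,
{\em Differentiable links},
Topology 1 (1962) 241--244.

\bibitem{hae2}A.~Haefliger,
{\em Differentiable embeddings of $S^n$ in $S^{n+q}$ for $q>2$},
Ann.\ of Math.\ 83 (1966) 402--436.

\bibitem{hae4}A.~Haefliger,
{\em Enlacements de sph\`eres en codimension sup\'erieure \`a $2$},
Comment.\ Math.\ Helv.\ 41 (1966/67) 51--72.

\bibitem{hausmann}J.-C.~Hausmann,
{\em Plongements de sph\`eres d'homologie},
C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ A-B 275 (1972) A963--965.

\bibitem{hudson}J.~F.~P.~Hudson,
{\em Concordance, isotopy, and diffeotopy},
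Ann.\ of Math.\ 91 (1970) 425--448.

\bibitem{k-m}M.~Kervaire and J.~Milnor,
{\em Groups of homotopy spheres, I},
Ann.\ of Math.\ 77 (1963) 504--537.

\bibitem{kreck}M.~Kreck,
{\em Surgery and duality},
Ann.\ of Math.\ 149 (1999) 707--754.

\bibitem{milnor}J.~Milnor,
{\em Lectures on the $h$-cobordism theorem},
Princeton University Press, Princeton, 1965.

\bibitem{olbermann}M.~Olbermann,
{\em Involutions on $S^6$ with $3$-dimensional fixed point set},
Algebr.\ Geom.\ Topol.\ 10 (2010) 1905--1932, arXiv:1001.0916.

\bibitem{serre}J.-P.~Serre,
{\em Cohomologie modulo $2$ des complexes d'Eilenberg--MacLane},
Comment.\ Math.\ Helv.\ 27 (1953) 198--232.

\bibitem{skopenkov}A.~Skopenkov,
{\em A classification of smooth embeddings of $3$-manifolds in $6$-space},
Math.\ Z.\ 260 (2008) 647--672, arXiv:math/0603429.

\bibitem{smale}S.~Smale,
{\em On the structure of manifolds},
Amer.\ J.\ Math.\ 84 (1962) 387--399.

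\bibitem{stong}R.~E.~Stong,
{\em Notes on cobordism theory},
Princeton University Press, Princeton, 1968.

\bibitem{takase}M.~Takase,
{\em Homology $3$-spheres in codimension three},
Internat.\ J.\ Math.\ 17 (2006) 869--885, arXiv:math/0506464.

\bibitem{teichner}P.~Teichner,
{\em On the signature of four-manifolds with universal covering spin},
Math.\ Ann.\ 295 (1993) 745--759.

\bibitem{vrabec}J.~Vrabec,
{\em Knotting a $k$-connected closed PL $m$-manifold in $E^{2m-k}$},
Trans.\ Amer.\ Math.\ Soc.\ 233 (1977) 137--165.

\bibitem{wall}C.~T.~C.~Wall,
{\em Classification problems in differential topology, V. On certain $6$-manifolds},
Invent.\ Math.\ 1 (1966) 355--374.

\bibitem{zhubr}A.~V.~Zhubr,
{\em Closed simply connected six-dimensional manifolds: proofs of classification theorems},
St.\ Petersburg Math.\ J.\ 12 (2001) 605--680.

\end{thebibliography}
\end{document}
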